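\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Unit}{\mathsf{Unit}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\Let}[3]{\mathsf{Let}\ #1=#2\ \mathsf{in}\ #3}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\semt}[1]{\llbracket #1\rrbracket_{\mathsf t}}
\newcommand{\ev}{\hookrightarrow}
\newcommand{\NN}{\mathbb N}
\newcommand{\LL}{\mathcal L}
\newcommand{\up}{\Uparrow}
\newcommand{\dn}{\Downarrow}
\newcommand{\ud}{\Updownarrow}
\newcommand{\To}{\Rightarrow}
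\newcommand{\ok}{\mathit{ok}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\post}{\mathit{post}}
\newcommand{\dom}{\operatorname{dom}}

\title{Completeness and the Exact Strength of System FR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
System FR combines impredicative polymorphism, dependent refinements, equality types and non-monotonic recursive types. Hamza, Voirol and Kun\v{c}ak proved that the programs accepted by its type checker terminate and meet their specifications, provided the verification conditions are valid. We strengthen this theorem in two ways. First, we show that the running time of a verified function on natural numbers is bounded by a function definable in System F, however powerful the solver. The bound is exact: a first-order recursive program can be verified if and only if it is correct and has such a bound. In particular, some computably satisfiable contracts have no verified implementation. Second, we add two annotations with no runtime effect, and obtain a checker that is sound and complete for all terms, types and contexts, relative to the validity of its verification conditions. Neither annotation suffices alone. Semantic typing is equivalent to truth in second-order arithmetic, so no weaker oracle can support a complete checker.
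\end{abstract}

\section{Introduction}

A program verifier divides its work between typing rules, which generate verification conditions (VCs), and a solver, which proves them. When a correct program is rejected, either part may be responsible. Relative completeness \cite{Cook} separates the two by asking whether the rules would suffice if the solver were perfect.

We study this question for System FR \cite{HVK}, the calculus behind the Stainless verifier for Scala. Its main theorem is soundness: if an annotated term type checks with valid VCs, then its erasure belongs to the denotation of its type. The authors observe that their algorithm is incomplete. Later foundations for refinement types establish soundness for other combinations of features \cite{BVJ,Bovel,CIRT,Lava}. The completeness theorems closest to this setting concern simply typed programs \cite{UTK,UST}.

One might expect the incompleteness of System FR to be superficial. Its \kw{fix} operator is general recursion, its refinements contain arbitrary untyped programs, and a VC may assert that such a program terminates. It seems that a perfect solver and enough annotations should verify some implementation of every computably satisfiable contract. We show that this is false, and determine what is missing. A termination measure is erased, but it must still type check. The solver can confirm that a proposed bound is large enough, but it cannot supply one.

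Our contributions are as follows.
\begin{itemize}
\item We prove a quantitative form of soundness, at all types, in which a derivation yields a System F term that computes step bounds (Section~\ref{sec:sound}). Three of the rules printed in \cite{HVK} need correction (Section~\ref{sec:repairs}), so we prove soundness from the beginning.
\item We prove a converse. It characterizes the first-order programs that System FR verifies, and the contracts on natural numbers for which it verifies some program (Theorem~\ref{th:exact} and Corollary~\ref{cor:contracts}).
\item We add two erasable annotations that turn the soundness theorem into an equivalence, with no restriction on terms or types (Theorem~\ref{th:complete}). Both are needed, and the oracle is optimal (Theorem~\ref{th:oracle}).
\end{itemize}
The results concern the calculus and checker of \cite[Sections 3--5]{HVK}. We make no claim about the Stainless implementation or the accompanying Coq development, and our proofs are not mechanized.

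\section{Examples of Correct Programs That Do Not Type Check}
\label{sec:examples}

Let $d$ be a total computable function that is not definable in System F. Let \texttt{halted(x,r)} be the primitive recursive test that \texttt{r} codes a finished computation of $d$ on \texttt{x}.
\begin{verbatim}
def search(x: Nat, r: Nat): Nat =
  if (halted(x, r)) r else search(x, r + 1)

def run(x: Nat): Nat = search(x, 0) ensuring { r => halted(x, r) }
\end{verbatim}
This program is correct. The number of remaining iterations is a decreasing measure, but computing it is as hard as running the search. We will see that no other measure works, and that no other implementation of the contract can be verified. Our first annotation, \kw{pick}, names an erased value whose existence is established by a VC. Here it names the number of iterations.

The second example is simply typed and runs in constant time. Let
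\[
g_0=\lambda x.\,\kw{match}(x,0,m\To\kw{err}),\qquad
g_1=\lambda x.\,\kw{match}(x,\kw{err},m\To 0),
\]
\[
P_{\mathrm{ho}}=\lambda z.\ \kw{let}\ h=\lambda g.\lambda x.\,g\,x\ \kw{in}\
\kw{let}\ r=h\,g_0\,0\ \kw{in}\ \kw{let}\ s=h\,g_1\,1\ \kw{in}\ s .
\]
The parameter $g$ needs one type that fits both $g_0$ and $g_1$, whose domains are disjoint. Our second annotation, \kw{via}, transfers a type between terms that have the same value.

\section{Syntax and Operational Semantics}

The erased terms of \cite{HVK} are
\begin{align*}
e::={}&x\mid()\mid\lambda x.e\mid e\,e\mid\Lambda e\mid e[\,]\mid(e,e)\mid\pi_1e\mid\pi_2e\mid\kw{let}\ x=e\ \kw{in}\ e\mid\kw{err}\\
\mid{}&\kw{true}\mid\kw{false}\mid\kw{if}\ e\ \kw{then}\ e\ \kw{else}\ e\mid\kw{left}(e)\mid\kw{right}(e)\mid\kw{either}(e,x\To e,x\To e)\\
\mid{}&0\mid\kw{succ}(e)\mid\kw{match}(e,e,n\To e)\mid\kw{rec}(e,e,(n,y)\To e)\mid\kw{fix}(y\To e)\\
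\mid{}&\kw{fold}(e)\mid\kw{unfold}\ e\ \kw{in}\ x\To e\mid\kw{size}(e).
\end{align*}
Values are variables, constants other than \kw{err}, and $\lambda$- and $\Lambda$-abstractions, closed under pairing, \kw{succ}, \kw{left}, \kw{right} and \kw{fold}. The set of closed values is $\Val$. We identify numbers with numerals. The size $\|v\|$ counts the occurrences of \kw{succ}, \kw{left}, \kw{right} and \kw{fold} outside abstractions, so $\|k\|=k$.

Evaluation $\ev$ is deterministic, left to right and call by value. The term \kw{err} is stuck. The rules are the usual ones, together with $(\Lambda e)[\,]\ev e$, $\kw{size}(v)\ev\|v\|$, $\kw{rec}(0,e_0,\ldots)\ev e_0$, and
\begin{align*}
\kw{fix}(y\To e)&\ev e[y\mapsto\lambda u.\,\kw{fix}(y\To e)],\\
\kw{rec}(\kw{succ}(v),e_0,(n,y)\To e)&\ev e[n\mapsto v,\ y\mapsto\lambda u.\,\kw{rec}(v,e_0,(n,y)\To e)].
\end{align*}
We write $\ev^{\le k}$ for at most $k$ steps. We write $e\approx e'$ when $e\ev^*v\iff e'\ev^*v$ for all values $v$.

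A function $\NN\to\NN$ is \emph{F-definable} if a closed System F term computes it on Church numerals. We use the following facts from \cite[Chapters 11, 14, 15]{GLT}. System F is strongly normalizing. Every closed term of type $\mathsf{Ch}\to\mathsf{Ch}$, where $\mathsf{Ch}=\forall\alpha.\,\alpha\to(\alpha\to\alpha)\to\alpha$, defines a total function. The F-definable functions are exactly the computable functions provably total in second-order arithmetic. They include the primitive recursive functions and are closed under composition.

\section{Types, Semantics and Reducibility}

\begin{figure}[ht]
\[
\begin{array}{l|l}
\tau & \text{condition on }v\in\Val\text{ for }v\in\sem\tau\rho\\\hline
\alpha & v\in\rho(\alpha)\\
\top,\ \Unit,\ \Nat & \text{no condition},\quad v=(),\quad v\in\NN\quad\text{(respectively)}\\
\Bool & v=\kw{true}\ \vee\ v=\kw{false}\\
e_1\equiv e_2 & v=()\ \wedge\ \rho e_1\approx\rho e_2\\
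\{x:\sigma\mid e\} & v\in\sem\sigma\rho\ \wedge\ \rho[x\mapsto v]e\ev^*\kw{true}\\
\Sigma x:\sigma.\,\sigma' & \exists a,b.\ v=(a,b)\wedge a\in\sem\sigma\rho\wedge b\in\sem{\sigma'}\rho[x\mapsto a]\\
\sigma+\sigma' & (\exists a.\ v=\kw{left}(a)\wedge a\in\sem\sigma\rho)\vee(\exists a.\ v=\kw{right}(a)\wedge a\in\sem{\sigma'}\rho)\\
\Pi x:\sigma.\,\sigma' & \forall a.\ a\in\sem\sigma\rho\to v\,a\in\semt{\sigma'}\rho[x\mapsto a]\\
\forall x:\sigma.\,\sigma' & \forall a.\ a\in\sem\sigma\rho\to v\in\sem{\sigma'}\rho[x\mapsto a]\\
\forall\alpha.\,\sigma & \forall A.\ A\subseteq\Val\to v[\,]\in\semt\sigma\rho[\alpha\mapsto A]\\
\Rec(e)(\alpha\To\sigma) & \exists k\in\NN.\ \rho e\ev^*k\ \wedge\ v\in D_k
\end{array}
\]
\caption{Types and reducible values. Here $D_0=\kw{fold}(\sem{\base_\alpha\sigma}\rho)$ and $D_{k+1}=\kw{fold}(\sem\sigma\rho[\alpha\mapsto D_k])$.}
\label{fig:sem}
\end{figure}

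Figure~\ref{fig:sem} lists the types and their meaning. An \emph{environment} $\rho$ maps term variables to closed values and type variables to subsets of $\Val$. The set $\semt\tau\rho$ consists of the terms that evaluate into $\sem\tau\rho$. The operation $\base_\alpha$ acts componentwise on $\Sigma$ and $+$. It sends any other type to $\top$ if that type mentions $\alpha$, and otherwise leaves it unchanged.

A context $\Gamma$ lists type variables and typed term variables. We write $\rho\in\sem\Gamma$ if $\rho(x)\in\sem\sigma\rho$ for each $x:\sigma$ in $\Gamma$. The judgment $\Gamma\models e:\tau$ means that $\rho e\in\semt\tau\rho$ for all $\rho\in\sem\Gamma$. A VC $\Gamma\vdash e_1\equiv e_2$ is \emph{valid} if $\rho e_1\approx\rho e_2$ for all $\rho\in\sem\Gamma$.

We use $\to$ and $\times$ for non-dependent $\Pi$ and $\Sigma$. Put $\bot=(\kw{true}\equiv\kw{false})$ and $\neg\sigma=\sigma\to\bot$. Then
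\begin{equation}\label{eq:neg}
\sem{\neg\sigma}\rho=\Val\ \text{ if }\sem\sigma\rho=\emptyset,\qquad\sem{\neg\sigma}\rho=\emptyset\ \text{ otherwise.}
\end{equation}

A variable $\alpha$ is \emph{strictly positive} in itself and in any type that does not mention it. It is strictly positive in a refinement, $\Sigma$, $+$ or $\forall\beta$ type if it is so in the component types. For $\Pi x$ and $\forall x$ we also require that it not occur in the domain. It is strictly positive in $\Rec(e)(\beta\To\sigma)$ if both $\alpha$ and $\beta$ are strictly positive in $\sigma$.

\section{A Complete Bidirectional Type Checker}

\begin{figure}[p]
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}l>{\raggedright\arraybackslash}p{0.47\textwidth}>{\raggedright\arraybackslash}p{0.37\textwidth}@{}}
Rule & Premises & Conclusion\\\hline
Var & & $x\up\Gamma(x)$\\
Const & & $()\up\Unit$;\ \ $\kw{true},\kw{false}\up\Bool$;\ \ $0\up\Nat$\\
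Succ & $t\dn\Nat$ & $\kw{succ}(t)\up\Nat$\\
Size & $t\up\tau$ & $\kw{size}(t)\up\Nat$\\
Inj & $t\dn\tau_1$ (symmetrically for \kw{right}) & $\kw{left}[\tau_1+\tau_2](t)\up\tau_1+\tau_2$\\
Pair & $t_1\up\tau_1$;\ \ $t_2\up\tau_2$ & $(t_1,t_2)\up\tau_1\times\tau_2$\\
Proj & $t\up\Sigma x:\sigma.\tau$ & $\pi_1t\up\sigma$;\ \ $\pi_2t\up\Let{x}{\pi_1t}{\tau}$\\
Lambda & $x:\sigma\vdash t\up\tau$ & $\lambda x:\sigma.\,t\up\Pi x:\sigma.\tau$\\
App & $t\up\Pi x:\sigma.\tau$;\ \ $s\dn\sigma$ & $t\,s\up\Let xs\tau$\\
Inst & $t\up\forall x:\sigma.\tau$;\ \ $s\dn\sigma$ & $\kw{inst}(t,s)\up\Let xs\tau$\\
TAbs & $\alpha\vdash t\up\tau$ & $\Lambda\alpha.\,t\up\forall\alpha.\tau$\\
TApp & $t\up\forall\alpha.\tau$ & $t[\sigma]\up\tau[\alpha\mapsto\sigma]$\\
Rec & $s\dn\Nat$;\ \ $t_0\dn\tau[n\mapsto0]$;\newline $n:\Nat,\ y:\Unit\to\tau,\ y\equiv\lambda u.\kw{rec}(n,t_0,(n,y)\To t)$\newline\hspace*{1em}$\vdash t\dn\tau[n\mapsto\kw{succ}(n)]$ & $\kw{rec}[n\To\tau](s,t_0,(n,y)\To t)$\newline\hspace*{1em}$\up\Let ns\tau$\\
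Fix & $n:\Nat,\ y:\forall m:\{m:\Nat\mid m<n\}.\,\Unit\to\tau[n\mapsto m],$\newline\hspace*{1em}$y\equiv\lambda u.\kw{fix}(y\To t)\vdash t\dn\tau$ & $\kw{fix}[n\To\tau]((n,y)\To t)\up\forall n:\Nat.\tau$\\
Fold & $s\dn\Nat$;\ \ $s\equiv0\vdash t\dn\base_\alpha\sigma$;\newline $n:\Nat,\ s\equiv\kw{succ}(n)\vdash t\dn\sigma[\alpha\mapsto T(n)]$ & $\kw{fold}[T(s)](t)\up T(s)$\\
Unfold & $s\up T(e)$;\ \ $x:\base_\alpha\sigma,\ s\equiv\kw{fold}(x),\ e\equiv0\vdash t\up\tau$;\newline $x:\sigma[\alpha\mapsto T(\kw{pred}(e))],\ s\equiv\kw{fold}(x)\vdash t\up\tau$ & $\kw{unfold}\ s\ \kw{in}\ x\To t\up\tau$\\
UnfoldPos & as Unfold, with \fbox{$(0<e)\equiv\kw{true}$} as second premise & $\kw{unfold\_pos}\ s\ \kw{in}\ x\To t\up\tau$\\
FoldGen & $t\dn\sigma[\alpha\mapsto\mu]$ & $\kw{fold}[\mu](t)\up\mu$\\
UnfoldGen & $s\up\mu$;\ \ $x:\sigma[\alpha\mapsto\mu],\ s\equiv\kw{fold}(x)\vdash t\up\tau$ & $\kw{unfold}\ s\ \kw{in}\ x\To t\up\tau$\\
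Err & \fbox{$\kw{true}\equiv\kw{false}$} & $\kw{err}[\tau]\up\tau$\\
Refl & \fbox{$t_1\equiv t_2$} & $\kw{refl}[t_1,t_2]\up t_1\equiv t_2$\\
Drop & $t\up\{x:\tau\mid e\}$ & $t\up\tau$\\\hline
If & $s\dn\Bool$;\ \ $s\equiv\kw{true}\vdash t_1\ud\tau_1$;\ \ $s\equiv\kw{false}\vdash t_2\ud\tau_2$ & $\kw{if}\ s\ \kw{then}\ t_1\ \kw{else}\ t_2\ud\tau$\\
Match & $s\dn\Nat$;\ \ $s\equiv0\vdash t_1\ud\tau_1$;\newline $n:\Nat,\ s\equiv\kw{succ}(n)\vdash t_2\ud\tau_2$ & $\kw{match}(s,t_1,n\To t_2)\ud\tau$\\
Either & $s\up\sigma_1+\sigma_2$;\ \ $x:\sigma_1,\ s\equiv\kw{left}(x)\vdash t_1\ud\tau_1$;\newline $x:\sigma_2,\ s\equiv\kw{right}(x)\vdash t_2\ud\tau_2$ & $\kw{either}(s,x\To t_1,x\To t_2)\ud\tau$\\
Let & $s\up\sigma$;\ \ $x:\sigma,\ x\equiv s\vdash t_1\ud\tau_1$ & $\kw{let}\ x=s\ \kw{in}\ t_1\ud\tau$\\\hline
Forall & $x:\Nat\vdash\kw{inst}(t,x)\dn\tau$ & $t\dn\forall x:\Nat.\tau$\\
Pi & $t\dn\top$;\ \ $x:\sigma\vdash t\,x\dn\tau$ & $t\dn\Pi x:\sigma.\tau$\\
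Sigma & $\pi_1t\dn\sigma$;\ \ $x:\sigma,\ x\equiv\pi_1t\vdash\pi_2t\dn\tau$ & $t\dn\Sigma x:\sigma.\tau$\\
Refine & $t\dn\tau$;\ \ \fbox{$x:\tau,\ x\equiv t\vdash e\equiv\kw{true}$} & $t\dn\{x:\tau\mid e\}$\\
Poly & $\alpha\vdash t[\alpha]\dn\tau$ & $t\dn\forall\alpha.\tau$\\
Index & $t\up T(e')$;\ \ \fbox{$e\equiv e'$} & $t\dn T(e)$\\
Top & $|t|$ is a value, or $t\up\tau$ & $t\dn\top$\\
Switch & $t\up\tau$ & $t\dn\tau$
\end{tabular}
\caption{The rules of FR. Boxed premises are VCs. We abbreviate $T(e)=\Rec(e)(\alpha\To\sigma)$ and $\mu=\forall n:\Nat.\,T(n)$. In FoldGen and UnfoldGen, $\alpha$ must be strictly positive in $\sigma$.}
\label{fig:rules}
\end{figure}

Figure~\ref{fig:rules} gives the rules for inferring a type, $\Gamma\vdash t\up\tau$, and for checking one, $\Gamma\vdash t\dn\tau$. We call this system FR. The symbol $\ud$ stands for either mode. Only additions to $\Gamma$ are displayed, and an equation in a context stands for a fresh variable of that type. All judgments are well scoped.

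The erasure $|t|$ removes annotations, with $|\kw{inst}(t,s)|=|t|$ and $|\kw{refl}[\ldots]|=()$, and turns \kw{unfold\_pos} into \kw{unfold}. The index $n$ of a \kw{fix} may not occur in the erasure of its body. Terms that a rule places in a type or a VC are erased. The symbol $<$ denotes a closed program comparing numerals, and $\kw{pred}(t)=\kw{match}(t,\kw{err}[\Nat],m\To m)$.

The type $\Let xs\tau$ replaces each term $e$ in $\tau$ by $\kw{let}\ x=s\ \kw{in}\ e$. In the four rules written with $\ud$, checking mode has $\tau_i=\tau$. In inference mode, the $\tau_i$ must have the same shape, that is, differ only in their embedded terms. Their \emph{merge} $\tau$ places corresponding terms in the branches of the construct being typed.

We consider two further rules:
\[
\frac{\fbox{$\Gamma,z:\neg\sigma\vdash\kw{true}\equiv\kw{false}$}\qquad\Gamma,x:\sigma\vdash t\up\tau}{\Gamma\vdash\kw{pick}\ x:\sigma\ \kw{in}\ t\up\tau}\ \text{(Pick)}
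\qquad
\frac{\Gamma\vdash t\up\tau\qquad\fbox{$\Gamma\vdash t\equiv e$}}{\Gamma\vdash\kw{via}[t](e)\up\tau}\ \text{(Via)}
\]
The new terms erase to $|t|$ and $e$ respectively. In Pick, $x$ occurs in neither $|t|$ nor $\tau$. By \eqref{eq:neg}, its VC says that $\sigma$ is nonempty in every environment of $\Gamma$.

A system \emph{verifies} $e:\tau$ in $\Gamma$ if some $t$ with $|t|=e$ has a derivation of $\Gamma\vdash t\dn\tau$ whose VCs are all valid. The algorithm of \cite{HVK} tries the checking rules in the order listed. Our upper bounds hold for all derivations. The derivations we construct respect that order, with Switch tried first on the two new forms.

\begin{theorem}[Soundness and Completeness]\label{th:complete}
For every context $\Gamma$, erased term $e$ and type $\tau$, the system FR+Pick+Via verifies $e:\tau$ in $\Gamma$ if and only if $\Gamma\models e:\tau$. The annotation can be computed from $e$ and $\tau$ in linear time.
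\end{theorem}

\subsection{Contracts and Running Times}

A \emph{program} is a closed erased term $\lambda x.e$. A \emph{contract} is a closed type
\[
\kappa=\Pi x:\{x:\Nat\mid\pre\}.\ \{r:\Nat\mid\post\},
\]
with arbitrary terms $\pre$ and $\post$. We write $\dom\kappa$ for $\sem{\{x:\Nat\mid\pre\}}$, and say that $P$ \emph{meets} $\kappa$ if $\models P:\kappa$.

An \emph{F-term} is a term of System F extended with $\Unit$, $\Nat$ and \kw{rec}. A \emph{helper} is the erasure of a closed F-term of type $\Nat\to\cdots\to\Nat$. A program is \emph{first-order} if it has the form $\lambda x.\,F\,(h\,x)$, where $F=\kw{fix}(f\To\lambda x.b)$ and
\[
b::=x\mid0\mid\kw{succ}(b)\mid h\,b\cdots b\mid\kw{let}\ x=b\ \kw{in}\ b\mid\kw{match}(b,b,x\To b)\mid\kw{err}\mid f\,()\,b .
\]
Here $h$ ranges over fully applied helpers and $x$ over variables other than $f$. Recursive calls may be nested. Helpers can code tuples and tags, and hence several arguments and mutual recursion.

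\begin{theorem}[Exact Strength]\label{th:exact}
Let $P$ be a program and $\kappa$ a contract.
\begin{enumerate}
\item If FR verifies $P:\kappa$, then $P$ meets $\kappa$ and there is an F-definable $g$ such that $P\,n$ terminates within $g(n)$ steps for all $n\in\dom\kappa$. The converse holds if $P$ is first-order.
\item FR+Via verifies $P:\kappa$ if and only if $P$ meets $\kappa$ and agrees on $\dom\kappa$ with an F-definable function.
\item If $P$ is first-order, FR+Pick verifies $P:\kappa$ if and only if $P$ meets $\kappa$.
\end{enumerate}
\end{theorem}

The restriction to first-order programs cannot be dropped from (1) or (3), even for simply typed programs (Proposition~\ref{prop:ho}).

\begin{corollary}\label{cor:contracts}
FR verifies some program at $\kappa$ if and only if there is an F-definable $g$ such that $\post[x\mapsto n,r\mapsto g(n)]\ev^*\kw{true}$ for all $n\in\dom\kappa$. The same holds for FR+Via. There is a contract, with $\pre=\kw{true}$ and primitive recursive $\post$, that is met by a first-order program and at which neither system verifies any program.
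\end{corollary}

\begin{theorem}[Optimality of the Oracle]\label{th:oracle}
The relation $\Gamma\models e:\tau$, validity of VCs, and truth in second-order arithmetic are many-one equivalent. Every oracle relative to which $\models$ is computably enumerable computes all three.
\end{theorem}

\subsection{Three Corrections}
\label{sec:repairs}

Figure~\ref{fig:rules} departs from the printed rules of \cite{HVK} in three places where they are unsound as written.
\begin{itemize}
\item We added the premise $t\dn\top$ to Pi. Without it, the stuck term $\kw{err}[\bot\to\Unit]$ checks against $\bot\to\Unit$, because its VC is generated under $x:\bot$.
\item The printed Fix rule gives $y$ the type $\Unit\to\forall m:\{m:\Nat\mid m<n\}.\,\tau[n\mapsto m]$. This accepts the divergent term $\kw{fix}[n\To\top]((n,y)\To y\,())$. We use the order of $\forall$ and $\Unit$ found in the examples of \cite{HVK}.
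\item The printed UnfoldGen rule gives $x$ the type $\mu$. Unfolding the empty list then gives $\kw{left}(())$ a list type. We use $\sigma[\alpha\mapsto\mu]$, as the accompanying text intends.
\end{itemize}
We also count injections as values, merge types of every shape, and compare types after erasure.

\section{Soundness with Time Bounds}
\label{sec:sound}

We carry out the reducibility argument in an intuitionistic logic in which valid VCs are axioms without computational content. A System F term can then be read off the proof.

\subsection{A Logic of Facts}

Fix a set $M$ of individuals containing all terms, environments and subsets of $\Val$. Let $\LL$ be second-order intuitionistic predicate logic with full comprehension, with a symbol for every function and every relation on $M$. Partial operations are extended arbitrarily. An atomic formula built from a relation symbol is a \emph{fact}. We write it $[A]$, where $A$ can be any statement of ordinary mathematics about the individuals involved. The axioms are:
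\begin{itemize}
\item every Horn clause $\forall\vec x.\ [A_1]\to\cdots\to[A_k]\to[B]$ that is true in $M$;
\item $[a=b]\to\varphi(a)\to\varphi(b)$ and $[0=1]\to\varphi$, for every formula $\varphi$.
\end{itemize}
The connectives $\wedge,\vee,\exists$ have their second-order definitions. Put
\[
N(x)\ =\ \forall X.\ X(0)\to(\forall y.\ X(y)\to X(y+1))\to X(x).
\]
This gives induction over $N$ for all formulas. By induction, $N$ is closed under addition, $N(x)$ implies $[x\in\NN]$, and $N(x)$ implies $[x=0]\vee\exists y\,(N(y)\wedge[x=y+1])$. Trichotomy and strong induction over $N$ follow as usual. There is no axiom for case analysis on a fact, or for passing from $[x\in\NN]$ to $N(x)$.

\begin{lemma}[Extraction]\label{lem:extract}
Let $A\subseteq M$ and $B\subseteq M^2$. If $\LL$ proves
$\forall x.\ N(x)\to[A(x)]\to\exists y\,(N(y)\wedge[B(x,y)])$,
then some F-definable $g$ satisfies $B(n,g(n))$ for all $n\in\NN\cap A$.
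\end{lemma}

This is a variant of a standard result \cite{GLT,KP,Leivant}. Appendix~\ref{app:extract} gives the proof.

\subsection{Constructive Reducibility}

Associate a unary predicate variable $X_\alpha$ with each type variable $\alpha$. By recursion on the number of type constructors in $\tau$, define formulas
\begin{align*}
R_\tau(\rho,v)&=[v\in\sem\tau\rho]\ \wedge\ N(\|v\|)\ \wedge\ C_\tau(\rho,v),\\
E_\tau(\rho,e)&=\exists k,v.\ N(k)\wedge[e\ev^{\le k}v]\wedge R_\tau(\rho,v).
\end{align*}
The formula $C_\tau$ is the condition in Figure~\ref{fig:sem}, read as follows. Membership in $\sem\sigma$ becomes $R_\sigma$, and membership in $\semt\sigma$ becomes $E_\sigma$. The condition $v\in\rho(\alpha)$ becomes $X_\alpha(v)$, and the clause for $\forall\alpha$ also quantifies over $X_\alpha$. Other atomic conditions become facts. For $T(e)=\Rec(e)(\alpha\To\sigma)$ we take
\[
C_{T(e)}(\rho,v)=\exists k.\ N(k)\wedge[\rho e\ev^*k]\wedge I(k,v),
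\]
where $I$ is a formula, constructed in Appendix~\ref{app:R}, that provably satisfies, for $N(j)$,
\begin{equation}\label{eq:I}
\begin{aligned}
I(0,v)&\leftrightarrow\exists w.\ [v=\kw{fold}(w)]\wedge R_{\base_\alpha\sigma}(\rho,w),\\
I(j+1,v)&\leftrightarrow\exists w.\ [v=\kw{fold}(w)]\wedge R_\sigma(\rho[\alpha\mapsto D_j],w)\{X_\alpha:=I(j,\cdot)\}.
\end{aligned}
\end{equation}
Finally, $R_\Gamma(\rho)$ is the conjunction of $[\rho\in\sem\Gamma]$ and the formulas $R_\sigma(\rho,\rho(x))$ for $x:\sigma$ in $\Gamma$.

We use three readings of this notation. The \emph{timed} reading is the one just given, in $\LL$. The \emph{untimed} reading is also in $\LL$, with $E_\tau(\rho,e)=\exists v.\ [e\ev^*v]\wedge R_\tau(\rho,v)$. In the \emph{classical} reading, $N$ is $\NN$, $X_\alpha$ is $\rho(\alpha)$, and $R_\tau$ and $E_\tau$ are membership in $\sem\tau\rho$ and $\semt\tau\rho$.

Each argument below is to be read first classically and then in $\LL$. To establish $R_\tau(\rho,v)$ we argue only for $N(\|v\|)$ and $C_\tau(\rho,v)$. Classically this suffices by Figure~\ref{fig:sem}. In $\LL$ we also need $[v\in\sem\tau\rho]$, which is obtained as follows. Apart from induction hypotheses, the assumptions in force are facts and $N$-, $R$- or $E$-formulas, and each implies the fact expressing its classical reading. The classical argument, with its inductions completed, shows that these facts imply $v\in\sem\tau\rho$. That implication is a true Horn clause, hence an axiom.

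\begin{lemma}\label{lem:R}
The following hold in all three readings.
\begin{enumerate}
\item[(a)] Let $\tau,\tau'$ have the same shape. Assume the fact that $\rho,\rho'$ agree on their free type variables and make corresponding terms $\approx$-equivalent, for all values of the bound variables. Then $R_\tau(\rho,v)\leftrightarrow R_{\tau'}(\rho',v)$.
\item[(b)] $R_{\tau[\alpha\mapsto\sigma]}(\rho,v)\leftrightarrow R_\tau(\rho[\alpha\mapsto\sem\sigma\rho],v)\{X_\alpha:=R_\sigma(\rho,\cdot)\}$.
\item[(c)] $R_{\tau[\alpha\mapsto\sigma]}(\rho,v)\to R_{\base_\alpha\tau}(\rho,v)$.
\item[(d)] $R_{T(e)}(\rho,v)$ holds if and only if $v=\kw{fold}(w)$ for some $w$ such that either $\rho e\ev^*0$ and $R_{\base_\alpha\sigma}(\rho,w)$, or $\rho e\ev^*k+1$ and $R_{\sigma[\alpha\mapsto T(n)]}(\rho[n\mapsto k],w)$ for some $k$ with $N(k)$.
\item[(e)] If $\alpha_1,\ldots,\alpha_m$ are strictly positive in $\tau$, and $z$ is not free in $\tau$, then
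\[
R_{\tau[\alpha_i\mapsto\forall z:\Nat.\sigma_i]_i}(\rho,v)\leftrightarrow R_{\forall z:\Nat.\,\tau[\alpha_i\mapsto\sigma_i]_i}(\rho,v).
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:R}.

\subsection{The Typing Rules}

\begin{theorem}[Quantitative Soundness]\label{th:sound}
Suppose $\Gamma\vdash t\ud\tau$ has a derivation with valid VCs. Then
\[
\forall\rho.\ R_\Gamma(\rho)\to E_\tau(\rho,\rho|t|)
\]
is provable in the timed reading if the derivation is in FR, provable in the untimed reading if it is in FR+Via, and classically true if it is in FR+Pick+Via.
\end{theorem}

\begin{proof}
We use induction on the derivation. Assume $R_\Gamma(\rho)$, and leave erasure and the application of $\rho$ to terms implicit. The following observations apply throughout.

A valid VC is a true Horn clause with premise $[\rho\in\sem\Gamma]$. An equation in a context is satisfied by $()$ once the corresponding fact is known. The formulas $R_\Nat(\rho,v)$ and $N(v)$ are equivalent. By determinism, two values obtained for the same term are equal, and may be substituted for each other. Lemma~\ref{lem:R}(a) handles weakening, substitution of terms in types, $\mathsf{Let}$ types, and the passage from the type of the branch taken to a merge. Every step bound below is a constant plus a sum of bounds already obtained, so it satisfies $N$. Step bounds are ignored in the untimed reading.

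\emph{Data.} Var, Const, Succ, Inj, Pair, Proj, Drop and Switch follow from the definitions. The size of a constructed value is a sum of component sizes and a constant. Size uses the conjunct $N(\|v\|)$. For Top, either discard the $C$-conjunct of the premise, or note that the size of the value $\rho|t|$ is a constant plus a sum of sizes $\|\rho(x)\|$. For Sigma, the premises give values $a,b$ of the two projections, so $t$ evaluates to $(a,b)$ within the first bound.

\emph{Verification conditions.} In Refl the VC is the required fact. In Refine, bind $x$ to the value of $t$ and apply the VC. In Err the VC gives $[0=1]$. In Index it lets us apply Lemma~\ref{lem:R}(a).

\emph{Branches.} For If and Either, the $C$-conjunct of the scrutinee is a disjunction. For Match, split $N(k)$ into the zero and successor cases. In each case we have $R$ for the bound variable and the equation of the branch, so the corresponding premise applies. Let is the same with one branch.

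\emph{Functions and quantifiers.} Abstractions have size $0$. For Lambda, given $a$ with $R_\sigma(\rho,a)$, apply the premise to $\rho[x\mapsto a]$ and add one step. TAbs is the same with an arbitrary set and predicate for $\alpha$. App and Inst instantiate the $C$-conjunct of $t$ at the value of $s$. TApp instantiates it at $\sem\sigma\rho$ and $R_\sigma(\rho,\cdot)$, and uses Lemma~\ref{lem:R}(b).

In Pi, the first premise gives a value $v$ of $t$, a step bound and $N(\|v\|)$. The second gives $E_\tau$ for $t\,a$, hence for $v\,a$. In Forall, the instance $x=0$ gives the value, bound and size, and every other instance concerns the same value. In Poly, the instance $\alpha=\emptyset$ gives a bound for $t[\,]$. Therefore $t$ evaluates within that bound to a $\Lambda$-abstraction $v$, and every instance transfers from $t[\,]$ to $v[\,]$.

\emph{Recursion.} For Rec, let $r_k=\kw{rec}(k,t_0,(n,y)\To t)$. We prove $E_\tau(\rho[n\mapsto k],r_k)$ by induction over $N(k)$. The base case is the premise for $t_0$. In the step, the induction hypothesis shows that $\lambda u.r_k$ satisfies $R$ at the type of $y$. It also satisfies the equation for $y$. The last premise thus applies to the one-step reduct of $r_{k+1}$. Finally, instantiate $k$ at the value of $s$.

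For Fix, let $F=\kw{fix}(y\To t)$ and $Y=\lambda u.F$. We prove $E_\tau(\rho[n\mapsto k],F)$ by strong induction over $N(k)$. An element satisfying $R$ at $\{m:\Nat\mid m<n\}$ is a number $j$ with $N(j)$ and $[j<k]$. As $Y\,()\ev F$, the induction hypothesis shows that $Y$ satisfies $R$ at the type of $y$. The premise gives $E_\tau$ for $t[y\mapsto Y]$, which does not depend on $k$ and is the reduct of $F$. To conclude at $\forall n:\Nat.\tau$, take the value, bound and size from $k=0$.

\emph{Recursive types.} For Fold, split on the value of $s$ and apply Lemma~\ref{lem:R}(d) from right to left. For Unfold and UnfoldPos, apply it from left to right. In the successor case $\kw{pred}(e)\ev^*k$, so part (a) gives the type of $x$. In UnfoldPos the VC refutes the zero case.

For FoldGen, let $w$ be the value of $t$. Parts (c) and (e) give $R_{\base_\alpha\sigma}(\rho,w)$, and $R_{\sigma[\alpha\mapsto T(n)]}(\rho[n\mapsto k],w)$ for all $k$ with $N(k)$. Part (d) then gives $R_\mu(\rho,\kw{fold}(w))$. For UnfoldGen, part (d) at index $0$ shows that the value of $s$ is $\kw{fold}(w)$ with $N(\|w\|)$. At the indices $k+1$ it gives $R_{\forall n:\Nat.\sigma[\alpha\mapsto T(n)]}(\rho,w)$. Part (e) gives the type of $x$, and the last premise applies.

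\emph{The new rules.} In Via, the VC shows that $e$ has the same value as $t$. This suffices in the untimed and classical readings. In Pick, argue classically. The VC and \eqref{eq:neg} give some $a\in\sem\sigma\rho$. Apply the premise to $\rho[x\mapsto a]$, recalling that $x$ occurs in neither $|t|$ nor $\tau$.
\end{proof}

The classical reading is the soundness statement of \cite{HVK}, for the extended system. In the timed reading, the construction of Appendix~\ref{app:extract} turns the proof into a System F term, at any type. This term maps realizers of $R_\Gamma$ to a step bound and a realizer of $R_\tau$.

\begin{proof}[Proof of Theorem~\ref{th:exact}, left to right]
In all three cases, $P$ meets $\kappa$ by the classical reading. In $\LL$, the assumptions $N(n)$ and $[n\in\dom\kappa]$ imply $R$ at the domain of $\kappa$. So $E_\kappa(\emptyset,P)$ yields $E$ for $P\,n$ at the codomain. In the timed reading we obtain $\exists k\,(N(k)\wedge[P\,n\text{ terminates within }k\text{ steps}])$. In the untimed reading we obtain $\exists r\,(N(r)\wedge[P\,n\ev^*r])$. Apply Lemma~\ref{lem:extract}.
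\end{proof}

\section{Constructing Annotations}

\subsection{First-Order Programs}

\begin{lemma}\label{lem:F}
An F-term infers and checks against its type in FR, without VCs. Every F-definable $g$ is computed by a closed F-term $\hat g:\Nat\to\Nat$.
\end{lemma}

\begin{proof}
The types involved contain no terms, so $\mathsf{Let}$ leaves them unchanged. Induction on such a type $\tau$, using Pi, Top, Poly and Switch, shows that $t\up\tau$ implies $t\dn\tau$. The first claim follows by induction on the term.

The term $\hat g$ converts its argument to a Church numeral with \kw{rec}, applies the term defining $g$, and applies the result to $0$ and $\lambda y.\kw{succ}(y)$. It terminates by Theorem~\ref{th:sound}. If we omit $\Lambda$ and $[\,]$, the conversion produces a term $\beta$-equal to the Church numeral, and all later steps are $\beta$-steps. The result is $g(n)$ by the Church--Rosser theorem.
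\end{proof}

\begin{lemma}\label{lem:contract}
Suppose $x:\{x:\Nat\mid\pre\}\vdash t\up\Nat$ with valid VCs, and $\lambda x.|t|$ meets $\kappa$. Then $\lambda x:\{x:\Nat\mid\pre\}.\,t$ checks against $\kappa$ with valid VCs.
\end{lemma}

\begin{proof}
Apply Pi, Top, Refine, Switch, App and Lambda. There are two new VCs. One says that the fresh argument satisfies $\pre$, which is its declared type. The other says that the result satisfies $\post$, which holds because the program meets $\kappa$.
\end{proof}

Let $F=\kw{fix}(f\To\lambda x.b)$ be as in a first-order program. Define erased terms
\[
F_n=\kw{rec}(n,\ \lambda x.\kw{err},\ (m,f)\To\lambda x.b),\qquad
\ok(n,x)=\kw{let}\ r=F_n\,x\ \kw{in}\ \kw{true}.
\]
Thus $F_{k+1}\ev\lambda x.\,b[f\mapsto\lambda u.F_k]$, and $\ok(k,j)$ evaluates to \kw{true} when $k$ nested calls suffice to evaluate $F\,j$. These terms will occur only inside types, so they need not type check. Let $A_n=\{x:\Nat\mid\ok(n,x)\}$ and
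\[
\hat F=\kw{fix}[n\To(A_n\to\Nat)]\big((n,f)\To\lambda x:A_n.\,\hat b\big).
\]
Here $\hat b$ annotates the helpers, replaces \kw{err} by $\kw{err}[\Nat]$, and replaces $f$ by $\kw{inst}(f,\kw{pred}(n))$. Then $|\hat F|=F$.

\begin{lemma}\label{lem:fuel}
In FR, $\hat F\up\forall n:\Nat.\,A_n\to\Nat$ with valid VCs. If $F\,j$ terminates within $s$ steps, then $\ok(s,j)\ev^*\kw{true}$.
\end{lemma}

\begin{proof}
The second claim follows by induction on $s$, since each recursive call made by $F\,j$ terminates in fewer than $s$ steps.

For the first, apply Fix and then decompose the abstraction as in Lemma~\ref{lem:contract}. It remains to derive $\hat b\up\Nat$ under $x:A_n$ and $f\equiv\lambda u.F$. The rules give every subexpression the type $\Nat$, using Drop on $x$. We must check their VCs. Since $\ok(0,x)$ is stuck, every environment $\rho$ of these contexts has $\rho(n)=k+1$ for some $k$. This settles the VCs for $\kw{pred}(n)\dn\{m:\Nat\mid m<n\}$. The others come from $\kw{err}[\Nat]$ and from the arguments of recursive calls.

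For a subexpression $c$, substitute numerals for its variables other than $f$. Write $c^\flat$ for the result with $f\mapsto\lambda u.F_k$, and $c^\sharp$ for the result with $f\mapsto\lambda u.F$. Induction on $k$, with an inner induction on $c$, gives
\begin{equation}\label{eq:approx}
c^\flat\ev^*v\quad\Longrightarrow\quad v\in\NN\ \text{ and }\ c^\sharp\ev^*v .
\end{equation}
Indeed, a terminating call of $F_k$ has $k>0$ and evaluates the body with $F_{k-1}$.

Now take an occurrence $c$ in $b$, and an environment $\rho$ of the context in which it is typed. Use $\rho$ to supply the numerals. The equation for $f$ gives $c^\sharp=\rho c$. We claim that $c^\flat$ terminates, and prove it by descending from $b$. For $b$ itself this is $\ok(k+1,\rho(x))$. Arguments, scrutinees and let-bound expressions of a terminating expression terminate. When we enter a branch or the body of a \kw{let}, the context gains an equation about $c_0^\sharp$, where $c_0$ is the scrutinee or bound expression. By \eqref{eq:approx}, $c_0^\flat$ has the same value. So $\rho$ describes the branch and binding actually used by the $\flat$-evaluation, and the claim follows.

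Consequently the context of an occurrence of \kw{err} has no environment, and its VCs are valid. At a call $f\,()\,a$, the claim and \eqref{eq:approx} show that $F_k$ terminates on the value of $\rho a$. This is the required refinement $\ok(\kw{pred}(n),\cdot)$. If Match or Let pushes the check into a branch of $a$, that branch has the value of $\rho a$ in every environment of its context, so the same reasoning applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}, right to left]
By Lemma~\ref{lem:contract}, it suffices to annotate the body of $P$ so that it infers $\Nat$. For (1), with $P=\lambda x.\,F\,(h\,x)$ and time bound $g$, use
\[
\kw{inst}(\hat F,\ \hat g\,x)\ (\hat h\,x),
\]
where $\hat h$ is the annotated helper. The new VC asks for $\ok(\hat g\,x,\,h\,x)$, and holds by Lemma~\ref{lem:fuel}. For (3), use
\[
\kw{pick}\ n:\{n:\Nat\mid\ok(n,h\,x)\}\ \kw{in}\ \kw{inst}(\hat F,n)\ (\hat h\,x).
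\]
The picked type is nonempty by Lemma~\ref{lem:fuel}, since $P$ terminates on $\dom\kappa$. For (2), with $P=\lambda x.e$ agreeing with $g$, use $\kw{via}[\hat g\,x](e)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:contracts}]
Necessity follows from Theorem~\ref{th:exact}(2). For sufficiency, apply Lemma~\ref{lem:contract} to $\hat g\,x$.

Enumerate the closed terms of type $\mathsf{Ch}\to\mathsf{Ch}$, and let $G_i$ be the function defined by the $i$th. Then $d(i)=G_i(i)+1$ is total and computable, and is not F-definable. Take the contract of \texttt{run} in Section~\ref{sec:examples}. That program is first-order once pairs are coded by helpers. If an F-definable $g$ satisfied the contract, then $d$ would be the composition of $g$ with the primitive recursive function that reads off the output of a computation. So $d$ would be F-definable.
\end{proof}

\subsection{Arbitrary Terms and Types}

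\begin{proof}[Proof of Theorem~\ref{th:complete}]
Soundness is Theorem~\ref{th:sound}. Suppose $\Gamma\models e:\tau$. With $w$ and $y$ fresh, let
\[
W=\Sigma y:\tau.\ y\equiv e,\qquad t=\kw{pick}\ w:W\ \kw{in}\ \kw{via}[\pi_1w](e).
\]
Then $|t|=e$, and Proj, Via, Pick and Switch derive $t\dn\tau$. The VC of Via is $\Gamma,w:W\vdash\pi_1w\equiv e$, which is valid by the definition of $W$. The VC of Pick says that $\sem W\rho$ is nonempty for all $\rho\in\sem\Gamma$. It contains $(v,())$, where $v\in\sem\tau\rho$ is the value of $\rho e$.
\end{proof}

This annotation passes the whole problem to the solver, and is not meant as a verification method. Theorem~\ref{th:oracle} shows that a complete checker needs an oracle of this strength in any case. For first-order programs, Theorem~\ref{th:exact}(3) checks the recursion by the ordinary Fix rule and uses Pick for a single number.

Corollary~\ref{cor:contracts} shows that Pick cannot be omitted from Theorem~\ref{th:complete}. Neither can Via.

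\begin{proposition}\label{prop:ho}
The program $P_{\mathrm{ho}}$ of Section~\ref{sec:examples} meets the contract with $\pre=\post=\kw{true}$ in constant time, but FR+Pick does not verify it.
\end{proposition}

\begin{proof}
The program always returns $0$ in a fixed number of steps. Suppose it is verified. The last rule is Pi or Switch. In both cases the derivation infers a type for the body in a context that has an environment. For Pi, this is because an element of $\dom\kappa$ is checked against the annotation of $z$. Environments extend through Let and Pick.

The definition of $h$ infers a type $\Pi g:G.\,\Pi x:H.\,\tau$, and Inst does not apply to $\Pi$ types. So both calls check their first argument against $G$, and the first call checks $0$ against $\Let g{g_0}H$. By soundness, for an environment $\rho$ at the definition of $h$,
\[
g_0,g_1\in\sem G\rho,\qquad 0\in\sem H\rho[g\mapsto g_0].
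\]
Extend $\rho[g\mapsto g_0,x\mapsto0]$ to an environment $\rho'$ of the context in which App types $g\,x$. There the annotated $g$ infers some $\Pi y:D.\,\tau'$, obtained from $G$ by Inst, Drop and Pick. Each of these steps preserves or enlarges the denotation, so $g_1\in\sem{\Pi y:D.\,\tau'}\rho'$. The argument checks against $D$, so $0\in\sem D\rho'$. Hence $g_1\,0$ evaluates to a value. But it reduces to \kw{err}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:oracle}]
A VC is valid if and only if $\Gamma\models():e_1\equiv e_2$. Figure~\ref{fig:sem} translates $\Gamma\models e:\tau$ effectively into second-order arithmetic: code terms by numbers, and each sequence $(D_k)$ by one set.

It remains to reduce truth to validity. Write formulas using $\to$, $\forall$, equations between arithmetic terms, and atoms $x\in X$. Translate them to types, computing arithmetic terms by helpers:
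\begin{gather*}
(s=s')^*=(s\equiv s'),\qquad(x\in X)^*=\Sigma y:\alpha_X.\ y\equiv x,\qquad(\varphi\to\psi)^*=\varphi^*\to\psi^*,\\
(\forall x\,\varphi)^*=\forall x:\Nat.\,\neg\neg\varphi^*,\qquad(\forall X\,\varphi)^*=\forall\alpha_X.\,\neg\neg\varphi^*.
\end{gather*}
Interpret $X$ as $\rho(\alpha_X)\cap\NN$. By induction, $\varphi$ is true if and only if $\sem{\varphi^*}\rho$ is nonempty. A true implication is witnessed by a constant function. By \eqref{eq:neg}, true universal formulas are witnessed by $()$ and $\Lambda()$ respectively, and the types of false ones are empty. So a sentence $\varphi$ is true if and only if the VC $z:\neg\varphi^*\vdash\kw{true}\equiv\kw{false}$ is valid.

An oracle that enumerates $\models$ therefore enumerates the true sentences. It decides a sentence by waiting for it or its negation.
\end{proof}

\section{Related Work}

The calculus, its reducibility semantics and the rules of Figure~\ref{fig:rules} are due to Hamza, Voirol and Kun\v{c}ak \cite{HVK}. Lemma~\ref{lem:R}(e) is a constructive, multi-variable version of their distribution lemma, which is related to Abel's semi-continuity conditions \cite{Abel}. Borkowski, Vazou and Jhala \cite{BVJ} mechanize refinements with polymorphism. More recently, Bovel, Kun\v{c}ak and Odersky \cite{Bovel} treat partial correctness for Scala refinements, CIRT \cite{CIRT} models subtyping together with impredicativity and stratified inductive types, and Lava \cite{Lava} translates Liquid Haskell to Rocq. These works address soundness. We know of no earlier result on the completeness or computational strength of System FR.

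Relative completeness originates with Cook \cite{Cook}. Unno, Terauchi and Kobayashi \cite{UTK} obtain it for higher-order safety by adding extra parameters, which overcome the kind of obstacle seen in $P_{\mathrm{ho}}$. Unno, Satake and Terauchi \cite{UST} cover termination and nondeterminism as well. Their proofs follow the structure of simply typed programs. Theorem~\ref{th:complete} covers untyped terms, impredicative polymorphism and non-monotonic recursive types, but is not compositional in that sense. Riba and Donadille \cite{Riba} prove completeness for Scott-open properties. For the realizability semantics of pure System F, Pistone \cite{Pistone} proves completeness at positive types.

The ideas behind both new rules are known. Via is a form of the untyped equality reasoning of Nuprl \cite{Nuprl} and of the $\varphi$ construct of Cedille \cite{Cedille}. Pick resembles the ghost use of let-such-that in Dafny \cite{Leino}. The predicate $\ok$ plays the role of a domain predicate in the sense of Bove and Capretta \cite{BC}.

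Our upper bound uses Girard's projection of second-order proofs to System F \cite{GLT}, in the form with non-computational axioms developed by Leivant \cite{Leivant} and by Krivine and Parigot \cite{KP}. The first conjunct of $R_\tau$ follows the idea of realizability with truth \cite{Troelstra}. Berger \cite{Berger} extracts programs from reducibility proofs, and Blot \cite{Blot} extracts bounds on reduction length. What we add is that all the rules of FR admit such an argument, even when VCs are arbitrary true statements about the classical semantics, and that the resulting bound is attained.

\section{Conclusion}

With a perfect solver, System FR verifies exactly those correct first-order programs whose running time has a bound provably total in second-order arithmetic. An erased choice removes this limit. Together with transport along equality, it makes the soundness theorem an equivalence for all terms and types. For higher-order programs in FR alone, the time bound is necessary but not sufficient, and we have not characterized which of them can be annotated without being rewritten.

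\appendix

\section{Proof of Lemma~\ref{lem:extract}}
\label{app:extract}

Translate formulas to System F types by
\[
[A]^\circ=\forall\alpha.\,\alpha\to\alpha,\quad X(\vec a)^\circ=X,\quad(\varphi\to\psi)^\circ=\varphi^\circ\to\psi^\circ,\quad(\forall x\,\varphi)^\circ=\varphi^\circ,\quad(\forall X\,\varphi)^\circ=\forall X.\,X\to\varphi^\circ.
\]
Given a variable $d_X:X$ for each free $X$, every type $\varphi^\circ$ has an inhabitant, by induction on $\varphi$.

Interpret formulas as sets of pure $\lambda$-terms closed under $\beta$-equality, called their \emph{realizers}. A true fact is realized by every term and a false fact by none. Predicate variables range over functions from tuples of individuals to such sets. A realizer of $\varphi\to\psi$ maps realizers of $\varphi$ to realizers of $\psi$, and $\forall x$ is intersection. A term $r$ realizes $\forall X\,\varphi$ if $r\,d$ realizes $\varphi$ for every term $d$ and every interpretation of $X$.

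By induction on natural deduction proofs, every theorem $\varphi$ has a realizer typable at $\varphi^\circ$, which works for all values of the variables $d_X$. The rules for $\to$ are abstraction and application. The rules for $\forall x$ leave the term unchanged. Introduction of $\forall X$ abstracts over $d_X$, and elimination applies the term to an inhabitant of the instantiating type. With $\mathrm{id}=\lambda x.x$, a true Horn clause is realized by $\lambda z_1\cdots z_k.\,\mathrm{id}$, and the equality axiom by $\lambda z.\,\mathrm{id}$. The axiom $[0=1]\to\varphi$ is realized by any inhabitant of its type.

The term $c_n=\lambda d\,z\,s.\,s^nz$ realizes $N(n)$. Conversely, suppose $r$ realizes $N(m)$. For fresh variables $z,s$, interpret $X(y)$ as the $\beta$-class of $s^yz$ if $y\in\NN$, and as empty otherwise. This shows that $m\in\NN$ and $r\,z\,z\,s=_\beta s^mz$.

The hypothesis of the lemma gives a closed typed realizer $q$ of
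\[
\forall x.\ N(x)\to[A(x)]\to\forall Z.\ (\forall y.\ N(y)\to[B(x,y)]\to Z)\to Z .
\]
The closed term
\[
G=\lambda x\,z\,s.\ q\ (\lambda d.\,x)\ \mathrm{id}\ c_0\ (\lambda a\,b.\,a)\ z\ z\ s
\]
has type $\mathsf{Ch}\to\mathsf{Ch}$, on instantiating $Z$ with $N(y)^\circ$. It therefore defines a total function $g$. For $n\in\NN\cap A$, interpret $Z$ as the set of terms that realize $N(m)$ for some $m$ with $B(n,m)$. Then $\lambda a\,b.\,a$ realizes the premise on $Z$. Hence $G$ maps the Church numeral of $n$ to that of such an $m$, and $B(n,g(n))$ holds.\qed

\section{Proof of Lemma~\ref{lem:R}}
\label{app:R}

\paragraph{Construction of $I$.}
Write the right-hand sides of \eqref{eq:I} as $B(v)$ and $S(j,I(j,\cdot),v)$. Like every formula, $S$ respects equivalence in its predicate argument. Call a binary predicate $Y$ \emph{good up to $k$} if it satisfies the first equation of \eqref{eq:I}, and the second for all $j$ with $N(j)$ and $[j<k]$.

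Induction on $j$ shows that two good predicates agree at every level $j$ within both bounds. Induction on $k$ shows that a good predicate exists. For $k=0$ take $B$. Given $Y$ good up to $k$, take
\[
([j\le k]\wedge Y(j,v))\ \vee\ ([j=k+1]\wedge S(k,Y(k,\cdot),v)),
\]
which is good up to $k+1$ by trichotomy. Define $I(k,v)$ to say that $Y(k,v)$ holds for some $Y$ good up to $k$. Existence and agreement give \eqref{eq:I}. The same induction shows that equivalent $B$ and $S$ determine equivalent $I$ on $N$. In the classical reading, $I(k,\cdot)$ is $D_k$.

\paragraph{Parts (a) and (b).}
Use induction on the number of type constructors in $\tau$. In (a), embedded terms occur only in facts, which depend only on their $\approx$-classes. In (b), the case $\tau=\alpha$ holds because $R_\sigma$ already contains the first two conjuncts of $R_\alpha$. All other cases except $\Rec$ follow from the induction hypothesis for the components.

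For $\Rec(e)(\beta\To\tau')$, note that $\base_\beta\tau'$ has no more constructors than $\tau'$. Also, $\base_\beta$ commutes with substituting types that do not mention $\beta$. The classical reading shows that the two sequences $(D_j)$ coincide. The induction hypothesis then gives equivalent $B$ and $S$, hence equivalent $I$.

\paragraph{Part (c).}
Use induction through $\Sigma$ and $+$. Any other type is either unchanged, or replaced by $\top$, which requires only a closed value with $N(\|v\|)$.

\paragraph{Part (d).}
Given $N(k)$, case analysis in \eqref{eq:I} shows that $I(k,v)$ implies $[v\in D_k]$ and $N(\|v\|)$. So $I(k,v)\leftrightarrow R_{T(n)}(\rho[n\mapsto k],v)$. Substitute this into \eqref{eq:I}, apply (a) and (b), and split the index into the zero and successor cases.

\paragraph{Part (e).}
Write $\tau^\infty=\tau[\alpha_i\mapsto\forall z:\Nat.\sigma_i]_i$ and $\tau^z=\tau[\alpha_i\mapsto\sigma_i]_i$. We use induction on the number of constructors in $\tau$, for all choices of the $\alpha_i$ and $\sigma_i$. If $\tau=\alpha_i$, the two types are identical. If no $\alpha_i$ occurs, the quantifier is vacuous and can be instantiated at $0$.

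Consider a refinement, $\Sigma$, $+$, $\Pi$, $\forall x$ or $\forall\beta$ type. Its embedded terms do not depend on $z$, and neither does the domain of a $\Pi x$ or $\forall x$. From left to right, apply the induction hypothesis to the components and instantiate $z$. From right to left, first instantiate $z$ at $0$. This gives $N(\|v\|)$ and all the existential data: the components of a pair, the side and content of an injection, or the value and step bound of $v\,a$ or $v[\,]$. Every other instance concerns the same values, by determinism and injectivity of constructors. For a sum, the opposite side contradicts a known fact. So the components satisfy $R$ at the corresponding $\forall z$ types, and the induction hypothesis applies.

Finally, let $\tau=\Rec(e)(\beta\To\tau')$, where some $\alpha_i$ occurs in $\tau'$. Then $\beta$ is strictly positive in $\tau'$. Either side gives $k$ with $N(k)$ and $\rho e\ev^*k$, the right side by instantiating $z$ at $0$. By (a), we may replace $e$ by a fresh variable $n$ bound to $k$. We use an inner induction over $N(k)$.

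For $k=0$, use (d) and the outer hypothesis for $\base_\beta\tau'$, in which the $\alpha_i$ remain strictly positive. For $k+1$, part (d) unfolds the left side to
\[
\tau'^{\,\infty}[\beta\mapsto\Rec(n)(\beta\To\tau'^{\,\infty})],\qquad\text{with }n\mapsto k .
\]
By the inner hypothesis and (b), the type substituted for $\beta$ can be replaced by $\forall z:\Nat.\,\Rec(n)(\beta\To\tau'^{\,z})$. The outer hypothesis for $\tau'$, with variables $\alpha_1,\ldots,\alpha_m,\beta$, makes the result equivalent to
\[
\forall z:\Nat.\ \tau'^{\,z}[\beta\mapsto\Rec(n)(\beta\To\tau'^{\,z})].
\]
By (d), this is the unfolding of the right side.\qed

\end{document}
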